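\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zee}{\mathcal Z}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\e}{\mathbf e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Absence of serendipity in high dimensions]{The absence of serendipitous continued fractions in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every lattice in $\R^d$ of covering radius at most $1$ has a nearest-point continued fraction. The classical examples over the reals, complex numbers, quaternions and octonions have the finite range property, also called serendipity. We prove that this can happen only in bounded dimension. Above an absolute constant, for every lattice, the forward orbit of the boundary of the Dirichlet region is dense and cylinders have arbitrarily small images. We also show that the serendipitous lattices of dimension at least $9$ lie in a compact set of measure zero. We assume neither that the lattice is arithmetic nor that the modular group is discrete. The proof combines a bound for spherical codes, a parameter argument for interval maps, and the circle method.
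\end{abstract}

\maketitle

\section{Introduction}

The nearest-integer continued fraction (CF) of a real number,
\[
x=\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}},\qquad a_i\in\Z,
\]
is generated by the map $Tx=1/x-[1/x]$ on $[-1/2,1/2)$. Not every string of digits occurs, but the restrictions have finite memory: after any admissible string, the set of possible remainders is the whole interval or one of its halves. A CF with finitely many such sets has the \emph{finite range} property. The metric theory of A.~Hurwitz's complex CF was built on this property \cite{Hensley,Nakada}.

Lukyanenko and Vandehey \cite{LV} extended that theory to nine lattices of dimensions $1$, $2$, $3$, $4$ and $8$. They showed that finite range is equivalent to \emph{serendipity}, meaning that the forward orbit of the boundary of the fundamental domain closes up after finitely many steps and leaves finitely many complementary pieces. From this they obtained exactness, a Kuzmin-type theorem, and a piecewise-analytic invariant density. They left open which other lattices can be treated in this way. There are many candidates, since any lattice in any dimension defines an expanding CF once it is scaled down far enough.

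We show that in high dimensions none of them is serendipitous. Our Main Theorem \ref{thm:main} implies:

\begin{thm}\label{thm:intro}
There is an absolute constant $d_0$ such that, for $d\ge d_0$, no lattice in $\R^d$ of covering radius at most $1$ has a nearest-point CF with finite range. In particular, none of these CFs has a finite Markov partition.
\end{thm}

Most earlier results on finite range are positive and concern the plane. Finite partitions were constructed by Abrams \cite{Abrams} for several Gaussian algorithms, by Kim, Lee and Lim \cite{KLL} and by Park \cite{Park} over imaginary quadratic fields, and by Kalle, S\'elley and Thuswaldner \cite{KST} for rational shifts of the Hurwitz square. In the negative direction, \cite[\S 3]{LV} shows that certain non-quadratic shifts destroy finite range. That obstruction is algebraic, and says nothing when all the data are rational.

Theorem \ref{thm:intro} resembles Vinberg's theorem that cocompact hyperbolic reflection groups do not exist in high dimensions \cite{Vinberg}. However, we have no discrete group to work with. The modular group, generated by the inversion and the lattice translations, fails to be discrete as soon as the lattice has a nonzero vector shorter than $1$, by Shimizu's lemma. For the same reason the theorems of Ratner \cite{Ratner} and Shah \cite{Shah} on orbits of spheres are not available. Instead we follow the boundary directly, and find in its orbit pieces of spheres whose radii tend to infinity.

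\subsection{General Assumptions and Results}\label{sec:results}

We work with the Euclidean Iwasawa CFs of \cite{LV2,LV}. Let $\Zee\subset\R^d$ be a lattice, and let $\ell(\Zee)$ be the length of its shortest nonzero vectors. Let $K$ be the Dirichlet region of $\Zee$, with a choice of boundary that makes it a strict fundamental domain, and let $[x]\in\Zee$ be defined by $x-[x]\in K$. We always assume that the covering radius $\rad(K)=\sup_{x\in K}|x|$ is at most $1$. The inversion is $\iota(x)=\mathcal Ox/|x|^2$, where $\mathcal O$ is an orthogonal map with $\mathcal O\Zee=\Zee$. In the language of \cite{LV}, the lattice is nicely invertible.

The CF map is $Tx=\iota x-[\iota x]$, with $T0=0$. For a string $s=a_1\dots a_n$ of lattice points, $C_s\subset K$ is the cylinder of points whose first digits are $s$. Finite range means that there are finitely many sets $T^{|s|}C_s$ up to Lebesgue measure zero. The orbit of the boundary is
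\[
E=\bigcup_{n\ge0}T^n\partial K .
\]
Lattices are considered up to isometry. The space of $d$-dimensional lattices takes its topology and its null sets from the space of Gram matrices.

\begin{thm}\label{thm:main}
For each $d\ge 9$ there is a compact set $\mathcal N_d$ of $d$-dimensional lattices, of measure zero, such that $\mathcal N_d$ is empty for all sufficiently large $d$ and the following holds. If $\Zee\notin\mathcal N_d$ satisfies the general assumptions, then:
\begin{enumerate}
\item $E$ is dense in $K$,
\item there are cylinders whose images $T^{|s|}C_s$ have arbitrarily small positive measure, and so
\item the CF does not have finite range and is not serendipitous.
\end{enumerate}
\end{thm}

Part (2) also rules out the big image property, the weaker substitute for finite range used for Gibbs--Markov maps \cite{AD}.

\subsection{Examples}

\begin{enumerate}
\item The lattices $\Z^d/\sqrt N$, for integers $N\ge d/4$, give higher-dimensional versions of the map $x\mapsto N/x \bmod 1$. Their Gram matrices are rational. By the compactness in Theorem \ref{thm:main}, only finitely many pairs $(d,N)$ with $d\ge9$ give a serendipitous CF.
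\item If $\Zee$ is \emph{integral}, meaning that $|z|^2\in\Z$ for all $z\in\Zee$, and $\rad(K)<1$, then the CF has finite range (Proposition \ref{prop:integral}). After scaling by $\sqrt2$, these are the even lattices of covering radius less than $\sqrt2$, which Nebe classified \cite{Nebe}. One of them is $(E_8\oplus A_2)/\sqrt2$, with $\rad(K)^2=5/6$. Hence $d_0\ge11$.
\item For $d=1$, the lattice $\beta\Z$ is serendipitous for a dense set of $\beta\in(0,3/2)$ (Remark \ref{rem:dim1}). So Theorem \ref{thm:main} needs some lower bound on the dimension.
\end{enumerate}

\subsection{Open Problems}

Our proof uses compactness and gives no value for $d_0$. Is $d_0=11$? Are there only finitely many serendipitous lattices in each dimension $d\ge2$? The restriction $d\ge9$ comes from the circle method, and we prove no negative result for $2\le d\le8$. We also use the shape of the Dirichlet region, and do not know what happens for other fundamental domains.

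\subsection{Structure of the Paper and Notation}

Section \ref{sec:prelim} reduces the theorem to finding large spherical caps in the orbit of $\partial K$. Section \ref{sec:facets} studies the facets of high-dimensional Dirichlet regions. Section \ref{sec:proof} proves Theorem \ref{thm:main}, using a lattice point estimate that is established in Section \ref{sec:shell}.

We write $K^\circ$ for the interior of $K$, $B(x,r)$ for an open ball, $\Lambda^*$ for the dual of a lattice $\Lambda$, and $\e(t)=e^{2\pi it}$. The notation $f\ll g$ means $f=O(g)$, and $f\asymp g$ means $f\ll g\ll f$. Inversion satisfies
\begin{equation}\label{eq:inversion}
|\iota x-\iota y|=\frac{|x-y|}{|x||y|}.
\end{equation}

\section{Preliminary Facts}\label{sec:prelim}

\subsection{Visible Caps}

For the empty string $\wedge$ put $R_\wedge=K^\circ$ and $W_\wedge=\partial K$. Define recursively
\[
R_{sa}=K^\circ\cap\big(\iota(R_s\setminus\{0\})-a\big),\qquad
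W_{sa}=K^\circ\cap\big(\iota(W_s\setminus\{0\})-a\big).
\]
By induction, $R_s$ is open and equals $T^{|s|}C_s$ up to measure zero, and $W_s\subset E\cap\overline{R_s}$.

The sets attached to $a_1\dots a_n$ are the images under $\mathcal O^n$ of the sets attached to $(\mathcal O^{-1}a_1)\dots(\mathcal O^{-n}a_n)$ for the inversion $x/|x|^2$. For that inversion, $\mathcal O$ permutes the sets $R_s$ and permutes the sets $W_s$. Hence the collections $\{R_s\}$ and $\{W_s\}$ do not depend on $\mathcal O$, and \emph{from now on we take $\iota(x)=x/|x|^2$.}

\begin{defi}
The \emph{cap} with center $p$, radius $r$ and unit axis $\omega$ is
\[
\{p+r\nu:\ |\nu|=1,\ \nu\cdot\omega>1/2\}.
\]
It is \emph{visible} if it lies in $\iota(W_s\setminus\{0\})$ for some string $s$. The lattice $\Zee$ is \emph{wild} if it has visible caps of arbitrarily large radius.
\end{defi}

\begin{lemma}\label{lem:wild}
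If $d\ge2$ and $\Zee$ is wild, then conclusions (1)--(3) of Theorem \ref{thm:main} hold.
\end{lemma}

\begin{proof}
Take caps $\Sigma_j\subset\iota(W_{s_j}\setminus\{0\})$ with centers $p_j$, radii $r_j\to\infty$ and axes $\omega_j\to\omega$. There is a M\"obius map $g_j$ with $\Sigma_j\subset g_j(\partial K)$ and $\iota(R_{s_j}\setminus\{0\})\subset g_j(K^\circ)$. A cap cannot be covered by finitely many hyperplanes and spheres other than its own. So the sphere containing $\Sigma_j$ is the image under $g_j$ of a facet hyperplane of $K$. Since $K$ is convex, $\iota(R_{s_j}\setminus\{0\})$ lies on one side of this sphere. After passing to a subsequence, it is always the outside or always the inside. Let $\pm$ denote $+$ in the first case and $-$ in the second.

Choose a unit vector $\nu$ with $\nu\cdot\omega>1/2$ that is not parallel to a nonzero vector of $\Zee^*$. Then $\nu^\perp$ is dense in $\R^d/\Zee$. Let $B(x,2\eta)$ be any ball in $K^\circ$. A bounded part of $\nu^\perp$ is already $\eta$-dense in the torus, so there are bounded $y_j\in\nu^\perp$ and $a_j\in\Zee$ with
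\[
|p_j+r_j\nu+y_j-a_j-x|<\eta .
\]
The distance from $p_j+r_j\nu+y_j$ to $\Sigma_j$ tends to $0$. Thus $W_{s_ja_j}$ meets $B(x,2\eta)$ for large $j$, which proves (1).

It follows also that the open set $R_{s_ja_j}$ is nonempty. Uniformly for $z\in K$, the number $|z+a_j-p_j|-r_j$ is within $\eta+o(1)$ of $\nu\cdot(z-x)$. Hence, for large $j$,
\[
R_{s_ja_j}\subset\{z\in K:\ \pm\nu\cdot(z-x)>-2\eta\}.
\]
This set has arbitrarily small measure when $\eta$ is small and $\pm\nu\cdot x$ is close to its supremum on $K$. This proves (2), and (3) follows.
\end{proof}

For $h>0$, call a nonzero $u\in\Zee$ \emph{$h$-relevant} if $z\cdot(z-u)\ge h$ for all $z\in\Zee\setminus\{0,u\}$. This is a quantitative way of saying that $u$ defines a facet of $K$.

\begin{lemma}\label{lem:facet}
If $u$ is $h$-relevant, then $\partial K$ contains the disk
\[
\Big\{u/2+y:\ y\perp u,\ |y|<h/\sqrt{4h+|u|^2}\Big\}.
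\]
With $\ell=\ell(\Zee)$, every shortest vector is $(\ell^2/2)$-relevant, and there is a visible cap of radius $1/\ell$.
\end{lemma}

\begin{proof}
Let $x=u/2+y$ be in the disk, let $z\in\Zee\setminus\{0,u\}$, and put $H=z\cdot(z-u)\ge h$. Since $|2z-u|^2=4H+|u|^2$,
\[
|x-z|^2-|x|^2=H-(2z-u)\cdot y\ge H-|y|\sqrt{4H+|u|^2}>0.
\]
Also $|x-u|=|x|$, so $x\in\partial K$.

If $|u|=\ell$, then $2z\cdot(z-u)=|z|^2+|z-u|^2-|u|^2\ge\ell^2$. The resulting disk has radius $\ell/(2\sqrt3)$, so it consists of the points of its hyperplane that make an angle less than $30^\circ$ with $u$. Its inverse is the cap with center $u/\ell^2$, radius $1/\ell$ and axis $u/\ell$.
\end{proof}

\subsection{Integral Lattices}

The next statement is needed only for the examples. Its proof is the argument with circles of fixed discriminant from \cite{KST,Park}, which works in any dimension.

\begin{prop}\label{prop:integral}
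If $\Zee$ is integral and $\rad(K)<1$, then the CF has finite range.
\end{prop}

\begin{proof}
Consider functions $f(x)=A|x|^2-2b\cdot x+C$ with $A,C\in\Z$, $b\in\Zee$ and $0<\Delta=|b|^2-AC\le4$. The facets of $K$ are given by such functions with $A=0$. For $a\in\Zee$, the function $f_a(x)=|x+a|^2f(\iota(x+a))$ has the same form and the same $\Delta$, and its leading coefficient is $C$.

If $f(x)=0$ for some $x\in\overline K$, then $|b-Ax|^2=\Delta$ and $C=A|x|^2+2(b-Ax)\cdot x$. So $|C|\le\rad(K)^2|A|+4$. Put $M=4/(1-\rad(K)^2)$, and let $\mathcal F$ consist of the functions with $|A|\le M$ that vanish somewhere on $\overline K$. They satisfy $|C|\le M$, so $\mathcal F$ is finite. For $f\in\mathcal F$, the function $f_a$ either belongs to $\mathcal F$ or has constant sign on $\overline K$. By induction, each nonempty $R_s$ is cut out, up to finitely many points, by inequalities $f>0$ with $f\in\mathcal F$.
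\end{proof}

\section{Facets in High Dimensions}\label{sec:facets}

We will be able to follow the orbit of the facet defined by $u$ provided that $|u|$ avoids a certain null set. For a single lattice this is no help. In this section we show that, along any sequence of lattices of growing dimension with $\ell$ bounded below, the lengths $|u|$ accumulate on a set of positive measure.

The source of this measure is a bound for spherical codes. Codes with finitely many inner products have polynomial size \cite{DGS}; see \cite{BDKS} for extensions using graph-theoretic arguments. The proof below combines an argument of that kind with the Elias--Bassalygo device of passing to a smaller ball. We use Rogers' theorem \cite{Rogers} that, for fixed $R>1$, a ball of radius $R$ in $\R^d$ can be covered by $O(d^{5/2}R^d)$ unit balls.

\begin{lemma}\label{lem:code}
Let $d_j\to\infty$, and let $X_j$ be sets of unit vectors in $\R^{d_j}$ with mutual distances at least $c>0$. Suppose that the sets $\{x\cdot y: x,y\in X_j,\ x\ne y\}$ converge in the Hausdorff metric to a closed set $L$. Then
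\[
\limsup_{j\to\infty}\frac{\log|X_j|}{d_j}\le\int_{L\cap(0,1)}\frac{dq}{2(1-q)}.
\]
\end{lemma}

\begin{proof}
For $0\le q<1$, let $M_j(q)$ be the largest number of points of $X_j$ in a closed ball of radius $\sqrt{1-q}$, and put $F(q)=\limsup d_j^{-1}\log M_j(q)$. The left side above is $F(0)$, and $F(q)=0$ when $2\sqrt{1-q}<c$. By Rogers' theorem,
\[
0\le F(q)-F(q')\le\frac12\log\frac{1-q}{1-q'}\qquad(q<q').
\]
So $F$ is locally Lipschitz, and $-F'(q)\le1/(2(1-q))$ almost everywhere. It suffices to show that $F$ is locally constant on $(0,1)\setminus L$.

Let $\alpha<q<q'<\alpha'$ with $[\alpha,\alpha']\subset(0,1)\setminus L$. For large $j$, no inner product lies in $[\alpha,\alpha']$. Call $x,y\in X_j$ \emph{far} if $x\cdot y<\alpha$. Let $X$ be a set of $M_j(q)$ points of $X_j$ in a ball of radius $\sqrt{1-q}$, whose center $m$ is necessarily nonzero. Each $x\in X$ satisfies
\[
x\cdot m\ge\frac{|m|^2+q}{2}\ge\sqrt q\,|m|.
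\]
A sum of $k$ points of $X$ therefore has length at least $k\sqrt q$. If these points are pairwise far, then $k^2q\le k+k^2\alpha$, so $k\le k_0=1/(q-\alpha)$.

Put $\theta=(\alpha'-q')/3$ and start from the set $X$. As long as some point of the current set is far from a proportion at least $\theta$ of that set, select the point and keep only the points far from it. The selected points are pairwise far, so there are at most $k_0$ steps. We end with a set $Y$ of size at least $\theta^{k_0}|X|$ in which the proportion of far pairs is less than $\theta$. All other pairs have inner product greater than $\alpha'$, so the mean $m'$ of $Y$ satisfies
\[
|m'|^2\ge(1-\theta)\alpha'-\theta\ge q'+\theta .
\]
The average of $|y-m'|^2$ over $Y$ is $1-|m'|^2\le1-q'-\theta$. By Markov's inequality, at least $\theta|Y|$ points lie within $\sqrt{1-q'}$ of $m'$. Hence $M_j(q')\ge\theta^{k_0+1}M_j(q)$, and $F(q')=F(q)$.
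\end{proof}

We will build a code out of lattice points and show that differences of its points are relevant. The next lemma locates the lattice points that could prevent this.

\begin{lemma}\label{lem:square}
Fix $\rho,c>0$. The following holds in every Euclidean space, for all $\delta>0$ that are small enough in terms of $\rho$ and $c$, with $\epsilon=2\sqrt{\rho\delta}$. Suppose that $|v|,|w|\in[\rho-\delta,\rho+\delta]$, that $|v\cdot w|\le\epsilon|v|$, that $(z-v)\cdot(z-w)\le\delta$, and that
\begin{enumerate}
\item[(a)] if $z$ is within $\rho-2\delta$ of the segment $[-2v,2v]$, then $|w\cdot z|\le\epsilon|z|$;
\item[(b)] if $z$ is within $\rho-2\delta$ of the segment $[-2w,2w]$, then $|v\cdot z|\le\epsilon|z|$.
\end{enumerate}
Then $z$ is at distance less than $c/2$ from one of $0$, $v$, $w$, $v+w$.
\end{lemma}

\begin{proof}
Suppose not. The three vectors are bounded and may be placed in $\R^3$, so we can take a limit of counterexamples as $\delta\to0$. In the limit, $v$ and $w$ are orthogonal of length $\rho$, and $z\notin\{0,v,w,v+w\}$. Write $z=av+bw+\zeta$ with $\zeta\perp v,w$ and $|\zeta|=\rho t$. The inequality $(z-v)\cdot(z-w)\le0$ reads
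\begin{equation}\label{eq:square}
a^2+b^2+t^2\le a+b,
\end{equation}
and in particular $|a|,|b|<2$. Condition (a) says in the limit that $b^2+t^2<1$ implies $b=0$. Condition (b) says that $a^2+t^2<1$ implies $a=0$.

If $b^2+t^2<1$, then $b=0$ and $a^2+t^2\le a\le1$. Either $a=1$, so that $z=v$, or (b) applies and $z=0$. The case $a^2+t^2<1$ is symmetric. In the remaining case, \eqref{eq:square} gives $1+a^2\le a+b$ and $1+b^2\le a+b$. Adding these, $(a-1)^2+(b-1)^2\le0$, so $z=v+w$. Each case is a contradiction.
\end{proof}

\begin{prop}\label{prop:lengths}
Let $\Zee_j\subset\R^{d_j}$ be lattices of covering radius at most $1$, with $d_j\to\infty$ and $\ell(\Zee_j)\ge c>0$. After passing to a subsequence, there is a set $\mathcal B\subset(0,3/2)$ of positive measure with the following property. For each $\beta\in\mathcal B$ there are $h>0$ and, for all large $j$, $h$-relevant vectors $u_j\in\Zee_j$ with $|u_j|\to\beta$.
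\end{prop}

\begin{proof}
Let $N_j(r)$ be the largest number of points of $\Zee_j$ in a closed ball of radius $r$, and put
\[
\rho=\sup\{r:\ \log N_j(r)=o(d_j)\}.
\]
Clearly $\rho\ge c/2$. The covolume of $\Zee_j$ is at most the volume of the unit ball, so averaging over centers gives $N_j(r)\ge r^{d_j}$. Hence $\rho\le1$. Fix $\delta<\rho/2$ and $\epsilon$ as in Lemma \ref{lem:square}, small enough that also
\begin{equation}\label{eq:short}
2(\rho+\delta)^2+2\epsilon(\rho+\delta)<9/4 .
\end{equation}
Along a subsequence, there are $\eta>0$ and translates $Y_j$ of $\Zee_j$ having at least $e^{\eta d_j}$ points of length at most $\rho+\delta$. Put $N=N_j(\rho-\delta)=e^{o(d_j)}$. Let $X_j$ consist of the points of $Y_j$ with length in $[\rho-\delta,\rho+\delta]$, so that $|X_j|\ge e^{\eta d_j}-N$.

If $\nu$ is a unit vector, $|x|\le\rho+\delta$ and $x\cdot\nu\ge\epsilon$, then
\[
|x-\epsilon\nu|^2\le(\rho+\delta)^2-\epsilon^2=(\rho-\delta)^2 .
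\]
So for any vector $z$, at most $2N$ points $x\in X_j$ satisfy $|x\cdot z|>\epsilon|z|$.

For $v\in X_j$, let $A(v)$ be the set of points of $Y_j$ within $\rho-2\delta$ of $[-2v,2v]$. It contains $v$, and is covered by boundedly many balls of radius $\rho-\delta$, so $|A(v)|\ll N$. Join distinct $v,w\in X_j$ by an edge if $|w\cdot z|>\epsilon|z|$ for some $z\in A(v)$, or if the same holds with $v$ and $w$ exchanged. This graph has $O(N^2|X_j|)$ edges. By Tur\'an's theorem it has an independent set $X_j'$ of size at least $e^{(\eta-o(1))d_j}$.

At most one point of $Y_j$ has length less than $c/2$. Let $o_j$ be this point if it exists, and let $o_j=0$ otherwise. Take distinct $v,w\in X'_j$ and any $z\in Y_j\setminus\{v,w\}$, and note that $v+w-z\in Y_j$. By Lemma \ref{lem:square}, either $(z-v)\cdot(z-w)>\delta$, or $z$ is $o_j$ or $v+w-o_j$. In every case
\begin{equation}\label{eq:relevant}
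(z-v)\cdot(z-w)\ge\min\{\delta,\ (v-o_j)\cdot(w-o_j)\}.
\end{equation}

Keeping a proportion $\gg1/d_j$ of $X_j'$ and passing to a subsequence, we may assume that $|v-o_j|\to\sigma$ uniformly for $v\in X'_j$. Here $\sigma\ge c/2$, since the points are $c$-separated. The unit vectors $(v-o_j)/|v-o_j|$ are then uniformly separated, and there are exponentially many of them. Along a further subsequence, their sets of inner products converge to a closed set $L$. By Lemma \ref{lem:code}, $L\cap(0,1)$ has positive measure.

For $q\in L\cap(0,1)$, choose $v_j,w_j\in X_j'$ with $(v_j-o_j)\cdot(w_j-o_j)\to\sigma^2q$. By \eqref{eq:relevant}, $u_j=w_j-v_j$ is $h$-relevant for large $j$, with $h=\min\{\delta,\sigma^2q/2\}$. Its length tends to $\sigma\sqrt{2-2q}$, which is less than $3/2$ by \eqref{eq:short}. These limits form the required set $\mathcal B$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

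The proof has two stages. If $u$ defines a facet, then the line $\R u$ carries a one-dimensional CF, and we can follow the facet along the orbit of its center $u/2$. For almost every value of $|u|$, this orbit passes very close to $0$, and the next inversion produces a large visible cap. Proposition \ref{prop:lengths} supplies lengths close to such a value.

One large cap is not yet a contradiction. But a sufficiently large cap passes so close to some lattice point that the next inversion multiplies its radius by more than $4$. The threshold for this is uniform along the sequences of lattices that we consider. So the first stage crosses the threshold, and the second stage can then be repeated forever.

\subsection{A First Large Cap}

For $0<\beta<3/2$, put $x_0=\beta/2$ and
\[
x_{n+1}=\frac1{x_n}-\beta a_{n+1},
\]
where $a_{n+1}$ is an integer nearest to $1/(\beta x_n)$. Thus $|x_n|\le\beta/2<3/4$.

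\begin{defi}
The number $\beta$ is \emph{generic} if there is $\gamma>0$ such that, for every $t>0$, there is $n\ge1$ for which $x_1,\dots,x_n$ are nonzero and
\begin{equation}\label{eq:generic}
|x_n|<t,\qquad \frac\beta2-|x_k|>\gamma\prod_{i=k}^{n-1}x_i^2\quad(1\le k\le n).
\end{equation}
\end{defi}

For fixed $\gamma$, $t$ and $n$, this is an open condition on $\beta$. The next lemma compares derivatives in the parameter with derivatives in the point, a method familiar from $\beta$-transformations \cite{Schmeling}.

\begin{lemma}\label{lem:generic}
Almost every $\beta\in(0,3/2)$ is generic.
\end{lemma}

\begin{proof}
Let $\kappa=\beta^{-2}$ range over a compact interval $I\subset(4/9,\infty)$, on which the constants may depend. Put $y_n=x_n/\beta$, so that $y_0=1/2$ and $y_{n+1}=\kappa/y_n-a_{n+1}$. An \emph{interval of rank $n$} is a maximal open subinterval of $I$ on which $a_1,\dots,a_n$ are constant, $y_1,\dots,y_n$ lie in $(-1/2,1/2)$, and $y_1,\dots,y_{n-1}$ are nonzero. It is \emph{full} if $y_n$ maps it onto $(-1/2,1/2)$.

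\emph{Derivatives.} Let $D_n=dy_n/d\kappa$. Then $D_1=2$ and
\begin{equation}\label{eq:D}
D_{n+1}=\frac1{y_n}-\frac{\kappa D_n}{y_n^2}=-\frac{D_n}{x_n^2}\Big(1-\frac{y_n}{\kappa D_n}\Big).
\end{equation}
If $|D_n|\ge2$, this gives $|D_{n+1}|\ge4\kappa|D_n|-2$. We claim that $|D_{n+1}|\ge\frac75|D_n|$ for all $n$. For $\kappa\ge3/5$ this follows by induction. For $\kappa<3/5$ we have $|y_1|=|2\kappa-1|\le1/5$, so $|D_2|>17$, and the induction can start from there.

In particular, $y_n$ is strictly monotone on each interval of rank $n$, and all but countably many $\kappa$ lie in intervals of every rank. Also $|y_n/(\kappa D_n)|\le\frac9{16}(5/7)^{n-1}$, so \eqref{eq:D} gives
\begin{equation}\label{eq:ratio}
|D_k/D_n|\asymp\prod_{i=k}^{n-1}x_i^2\qquad(1\le k\le n).
\end{equation}
We have $|a_{k+1}+y_{k+1}|=\kappa/|y_k|>8/9$. Considering $|a_{k+1}|=1$ and $|a_{k+1}|\ge2$ separately, we find
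\[
|x_kx_{k+1}|=\frac{|y_{k+1}|}{|a_{k+1}+y_{k+1}|}\le\frac13 .
\]
Hence $|D_n|\gg3^n$, and intervals of rank $n$ have length $O(3^{-n})$.

\emph{Distortion.} On an interval of rank $n$, the oscillation of $y_k$ is at most $(5/7)^{n-k}$. Since $x_k^2=\kappa/(a_{k+1}+y_{k+1})^2$, the oscillation of $\log x_k^2$ is $O((5/7)^{n-k})$ for $k<n$. Thus the quantities in \eqref{eq:ratio}, and $D_n$ itself, vary by bounded factors on the interval.

\emph{Full intervals.} Let $J$ have rank $n$. The function $\kappa/y_n$ is strictly monotone on each component of $J\setminus\{y_n=0\}$, and is unbounded at the zero of $y_n$ if there is one. So every interval of rank $n+1$ in $J$ is full, except possibly one at each end of $J$. Apart from countably many, the points of $J$ that lie in no full interval of rank $n+1,\dots,n+m$ are therefore covered by $2^m$ intervals of length $O(3^{-m})$. It follows that almost every $\kappa$ lies in infinitely many full intervals.

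Now let $J$ be full of rank $n$. Each $y_k$ with $1\le k\le n$ is monotone on $J$, with values in $(-1/2,1/2)$. So at a point of $J$ where $|y_n|\le1/4$,
\[
\frac12-|y_k|\ge\frac14\inf_J|D_k/D_n|\gg\prod_{i=k}^{n-1}x_i^2 .
\]
Consequently there is $\gamma>0$ such that, for each small $t$, \eqref{eq:generic} holds on a proportion $\gg t$ of every full interval. By the Lebesgue density theorem, the set of $\kappa$ at which it fails for all $n$ is null. Take the union of these null sets over a sequence $t\to0$.
\end{proof}

\begin{remark}\label{rem:dim1}
Every full interval contains a parameter at which the orbits of $\pm\beta/2$ end at $0$. For such $\beta$, the CF of $\beta\Z\subset\R$ has finite range. These parameters are dense in $(0,3/2)$.
\end{remark}

\begin{lemma}\label{lem:first}
Let $\beta$ be generic and let $c,h>0$. Suppose that $\ell(\Zee_j)\ge c$ and that $u_j\in\Zee_j$ are $h$-relevant vectors with $|u_j|\to\beta$. Then, for every $r$, the lattice $\Zee_j$ has a visible cap of radius at least $r$ for all large $j$.
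\end{lemma}

\begin{proof}
Let $\gamma$ be the constant attached to $\beta$. Fix $\varrho\in(0,1/5)$ with
\[
2\varrho<\min\big\{\gamma c/2,\ h/\sqrt{4h+4}\big\}.
\]
Choose $t<\varrho/2$ so small that $\frac12(1/t-2/\varrho)>\max\{r,2/\varrho\}$, and choose $n$ as in \eqref{eq:generic}. For large $j$, we have $|u_j|<3/2$ and \eqref{eq:generic} also holds for the parameter $|u_j|$. Fix such a $j$, write $u=u_j$ and $\omega=u/|u|$, and let $x_k$ and $a_k$ refer to the parameter $|u|$. Put $P_k=\prod_{i=k}^{n-1}x_i^2$.

The M\"obius map $g_k(z)=\iota(z)-a_ku$ sends $x_{k-1}\omega$ to $x_k\omega$. Let $z_n\in B(x_n\omega,\varrho)$, and define $z_{k-1}=g_k^{-1}(z_k)$ and $\sigma_k=|z_k-x_k\omega|$. We claim that all $z_k$ are finite and that
\begin{equation}\label{eq:pullback}
\sigma_k\le2\varrho P_k\qquad(0\le k\le n).
\end{equation}
We may assume $\sigma_n>0$. If $\sigma_{k+1}<1$, then \eqref{eq:inversion} gives $\sigma_k\le x_k^2\sigma_{k+1}/(1-\sigma_{k+1})$, that is,
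\[
P_k/\sigma_k\ge P_{k+1}/\sigma_{k+1}-P_{k+1}.
\]
Since $\sum_kP_k\le\sum_{i\ge0}(9/16)^i<1/(2\varrho)$, the claim follows by downward induction.

The convex set $\overline K$ contains $B(0,c/2)$ and the points $\pm u/2$. So $K^\circ$ contains the open ball about $x_k\omega$ of radius $(c/|u|)(|u|/2-|x_k|)$. By \eqref{eq:generic} and \eqref{eq:pullback}, we get $z_k\in K^\circ$ for $1\le k\le n$. Let $H$ be the hyperplane $u/2+u^\perp$ together with $\infty$, and let $g=g_n\circ\dots\circ g_1$. If $z_n\in g(H)$, then $z_0\in\partial K$ by \eqref{eq:pullback} and Lemma \ref{lem:facet}. Hence
\[
g(H)\cap B(0,\varrho/2)\subset g(H)\cap B(x_n\omega,\varrho)\subset W_s,\qquad s=(a_1u)\dots(a_nu).
\]

Since $z_0$ is always finite, $g(\infty)\notin B(0,\varrho/2)$. The maps $g$ and $\iota$ preserve the extended line $\R\omega$, which $H$ meets orthogonally at $u/2$ and at $\infty$. So $\iota g(H)$ is a sphere having a diameter with endpoints $\omega/x_n$ and $\iota g(\infty)$, and the latter has length at most $2/\varrho$. The radius of this sphere and the length of its center both exceed $\max\{r,2/\varrho\}$. Consider the cap on it whose axis points directly away from the origin. All its points have length greater than $2/\varrho$, so its inverse lies in $g(H)\cap B(0,\varrho/2)$. This cap is visible.
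\end{proof}

\subsection{The Growth of Caps}

Call a lattice \emph{irrational} if it has two nonzero vectors whose squared lengths have irrational ratio. The following estimate is proved in Section \ref{sec:shell}. The lattices $\Lambda_j$ in it need not be irrational themselves.

\begin{prop}\label{prop:shell}
Let $\Lambda_j\subset\R^9$ be lattices converging to an irrational lattice $\Lambda$. There is $r_1$ such that the following holds for all large $j$. For every $r\ge r_1$, every $p\in\R^9$ and every unit vector $\nu$, some $x\in\Lambda_j$ satisfies
\[
0<|x-p|^2-r^2<1/4,\qquad|x-p-r\nu|<r/100 .
\]
\end{prop}

Say that a sequence of lattices $\Zee_j$, of any dimensions, is \emph{irrational in the limit} if there are sublattices $\Lambda_j\subset\Zee_j$ of rank $9$ that converge, up to isometry, to an irrational lattice.

\begin{lemma}\label{lem:growth}
Let $\Zee_j$ have covering radius at most $1$ and be irrational in the limit. There is $r_0$ such that, for all large $j$, if $\Zee_j$ has a visible cap of radius $r\ge\max\{r_0,1/\ell(\Zee_j)\}$, then $\Zee_j$ is wild.
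\end{lemma}

\begin{proof}
It suffices to produce a visible cap of radius greater than $4r$, since the step can then be repeated. The implied constants below are absolute, and we take $r_0$ large in terms of them and of $r_1$.

Let $\Sigma\subset\iota(W_s\setminus\{0\})$ be the given cap, with center $p$ and axis $\omega$, and let $S$ be its sphere. Let $V$ be the span of $\Lambda_j$. Choose a unit vector $w\in V$ with $w\cdot\omega\ge0$, and put $\nu_0=(2\omega+w)/|2\omega+w|$. Then $\nu_0\cdot\omega\ge2/\sqrt5$ and $\nu_0\cdot w\ge1/3$. Choose $a_0\in\Zee_j$ within distance $1$ of $p+r\nu_0$, and let $p'$ be the orthogonal projection of $p-a_0$ to $V$. Then $r/3-1\le|p'|\le r+1$. For $x\in V$ we have
\[
|a_0+x-p|^2-r^2=|x-p'|^2-r'^2,\qquad\text{where }r'^2=|p'|^2+r^2-|a_0-p|^2 .
\]
Since $|a_0-p|^2=r^2+O(r)$, we get $r'=|p'|+O(1)$.

Apply Proposition \ref{prop:shell} with center $p'$, radius $r'$ and direction $-p'/|p'|$. It gives $x\in\Lambda_j$ with $|x|\le r/100+O(1)$ such that $a=a_0+x\in\Zee_j$ satisfies
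\[
0<q:=|a-p|^2-r^2<1/4,\qquad|a-p-r\nu_0|<r/50 .
\]
The inverse of $S-a$ is the sphere with center $(p-a)/q$ and radius $r/q>4r$. Let $\Sigma'$ be the cap on it whose axis points directly away from the origin. Its points have length greater than $4r$, so
\[
\iota(\Sigma')\subset(S-a)\cap B\big(0,1/(4r)\big).
\]
This ball lies in $K^\circ$, because $1/(4r)\le\ell(\Zee_j)/4$. Moreover, each point of $\iota(\Sigma')+a$ has the form $p+r\nu$ with $|\nu-\nu_0|<1/10$, and so belongs to $\Sigma$. Therefore $\iota(\Sigma')\subset W_{sa}$, and $\Sigma'$ is visible.
\end{proof}

\begin{lemma}\label{lem:irrational}
Let $\Zee_j$ have dimension at least $9$ and covering radius at most $1$. Suppose that either
\begin{enumerate}
\item[(a)] $\ell(\Zee_j)\to0$, or
\item[(b)] $\ell(\Zee_j)$ is bounded below, and there are $u_j,u_j'\in\Zee_j$ whose squared lengths converge to positive numbers with irrational ratio.
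\end{enumerate}
Then a subsequence is irrational in the limit.
\end{lemma}

\begin{proof}
Let $U_j$ be the span of a shortest vector in case (a), and the span of $u_j,u_j'$ in case (b). We may assume that its dimension $k$ is constant. Choose orthonormal vectors $f_{k+1},\dots,f_9\perp U_j$, and vectors $b_i\in\Zee_j$ with $|b_i-10f_i|\le1$. The $b_i$ are bounded, and their projections to $U_j^\perp$ are uniformly linearly independent. So if we complete them by bounded, uniformly independent vectors $b_1,\dots,b_k\in\Zee_j\cap U_j$, then along a subsequence the Gram matrices have a positive definite limit.

In case (a), first arrange that $|b_2|$ converges. Then take for $b_1$ an integer multiple of the shortest vector such that $|b_1|^2/|b_2|^2\to\sqrt2$.

In case (b), the successive minima of $\Zee_j\cap U_j$ are bounded above and below, and we take a reduced basis of this lattice. The coordinates of $u_j$ and $u_j'$ in it are bounded integers, hence constant along a subsequence. The limit lattice is then irrational.
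\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\mathcal T_d$ be the set of $d$-dimensional lattices of covering radius at most $1$ that are not wild, and let $\mathcal N_d$ be its closure. Conclusions (1)--(3) hold outside $\mathcal N_d$ by Lemma \ref{lem:wild}. It remains to check the three properties of these sets for $d\ge9$.

\emph{Compactness.} Suppose that $\Zee_j\in\bigcup_{d\ge9}\mathcal T_d$ and $\ell(\Zee_j)\to0$. By Lemma \ref{lem:irrational}(a), we may assume that the sequence is irrational in the limit. By Lemma \ref{lem:facet}, $\Zee_j$ has a visible cap of radius $1/\ell(\Zee_j)\to\infty$. Lemma \ref{lem:growth} then makes $\Zee_j$ wild for large $j$, a contradiction. So there is an absolute constant $c>0$ with $\ell\ge c$ on every $\mathcal T_d$ with $d\ge9$. Since the covering radii are bounded, $\mathcal N_d$ is compact by Mahler's criterion.

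\emph{Emptiness for large $d$.} Suppose that $\Zee_j\in\mathcal T_{d_j}$ with $d_j\to\infty$. Pass to the subsequence given by Proposition \ref{prop:lengths}. Since $\mathcal B$ has positive measure, Lemma \ref{lem:generic} provides a generic $\beta\in\mathcal B$. There is also $\beta'\in\mathcal B$ with $\beta'^2/\beta^2$ irrational. By Lemma \ref{lem:irrational}(b), a further subsequence is irrational in the limit. Let $r_0$ be the constant of Lemma \ref{lem:growth} for this subsequence. By Lemma \ref{lem:first}, for large $j$ the lattice $\Zee_j$ has a visible cap of radius at least $\max\{r_0,1/c\}$. So it is wild, a contradiction.

\emph{Measure zero.} Let $\Zee\in\mathcal N_d$ be the limit of lattices $\Zee_j\in\mathcal T_d$. A vertex of its Dirichlet region is within distance $1$ of $d+1$ lattice points. The squared mutual distances of these points sum to at most $(d+1)^2$, so $\ell(\Zee)^2\le2(d+1)/d<9/4$. Suppose that $\Zee$ is irrational and $\ell(\Zee)$ is generic. Shortest vectors of $\Zee_j$ are $(c^2/2)$-relevant, and their lengths tend to $\ell(\Zee)$. Lemmas \ref{lem:irrational}(b), \ref{lem:first} and \ref{lem:growth} then give the same contradiction as before.

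Thus each lattice in $\mathcal N_d$ either has a Gram matrix proportional to a rational matrix, or has a non-generic value of $\ell$ in $(0,3/2)$. The first condition defines a countable union of rays. The second meets every ray $\{t\Zee:t>0\}$ in a null set, by Lemma \ref{lem:generic}. Hence $\mathcal N_d$ has measure zero.
\end{proof}

\section{Lattice Points in Thin Shells}\label{sec:shell}

Bentkus and G\"otze \cite{BG} proved that the gaps between the values of an irrational positive form in at least nine variables tend to zero. Proposition \ref{prop:shell} asks for a fixed gap, but it must hold near a prescribed point of the sphere and for all forms near the given one. We give a full proof by their method. The key inequality \eqref{eq:mult} is their multiplicative inequality, in a version with Gaussian weights.

\begin{proof}[Proof of Proposition \ref{prop:shell}]
If the statement fails, then along a subsequence there are counterexamples $r_j,p_j,\nu_j$ with $r_j\to\infty$ and $\nu_j\to\nu$. Write $r=r_j$ and $X=\Lambda_j-p_j$, and put
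\[
\varphi(t)=r^{-9}\sup_{\xi\in\R^9}\Big|\sum_{x\in X}e^{-\pi|x|^2/r^2}\e(t|x|^2+\xi\cdot x)\Big| .
\]
This function is even, and $\varphi(0)\asymp1$. All implied constants are independent of $j$.

We use two standard estimates. They are uniform for lattices $M\subset\R^9$ in a compact family and for $y,\xi\in\R^9$ and $L>0$. The second is Poisson summation.
\begin{align}
\sum_{x\in y+M}e^{-|x|^2/L^2}&\ll(1+L)^9,\label{eq:gauss}\\
\Big|\sum_{x\in y+M}e^{-\pi|x|^2/L^2}\e(\xi\cdot x)\Big|&\ll L^9\sum_{u\in M^*}e^{-\pi L^2|\xi-u|^2}.\label{eq:poisson}
\end{align}

\emph{Step 1: the multiplicative inequality.} We show that, for all real $t$ and $0<\tau\le1$,
\begin{equation}\label{eq:mult}
\varphi(t+\tau)\varphi(t-\tau)\ll\Big(\tau+\frac1{\tau r^2}\Big)^{9/2}.
\end{equation}
Multiply the two sums, with variables $x$ and $y$, and put $m=x+y$ and $n=x-y$. The pairs $(m,n)$ fill $2^9$ products of two cosets of $M=2\Lambda_j$. The quadratic part of the phase is $t(|m|^2+|n|^2)/2+\tau\,m\cdot n$. So each product of cosets contributes a sum
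\[
S=\sum_m\sum_nG(m)G(n)\,\alpha_m\alpha'_n\,\e(\tau\,m\cdot n),\qquad G(x)=e^{-\pi|x|^2/(2r^2)},
\]
with $|\alpha_m|=|\alpha'_n|=1$. Apply the Cauchy--Schwarz inequality in $m$, then \eqref{eq:poisson} and \eqref{eq:gauss}. With $v=n-n'$, this gives
\begin{align*}
|S|^2&\ll r^9\sum_{n,n'}G(n)G(n')\Big|\sum_mG(m)\e\big(\tau\,m\cdot(n-n')\big)\Big|\\
&\ll r^{27}\sum_{v\in M}\sum_{u\in M^*}\exp\Big(-\frac{\pi|v|^2}{4r^2}-2\pi r^2|\tau v-u|^2\Big).
\end{align*}
Since $|u|\le(1+\tau r)(|v|/r+r|\tau v-u|)$, the last summand is at most
\[
\exp\Big(-\frac{c|u|^2}{(1+\tau r)^2}-r^2|\tau v-u|^2\Big)
\]
for an absolute constant $c>0$. Summing over $v$ and then over $u$ by \eqref{eq:gauss},
\[
|S|^2\ll r^{27}\Big(1+\frac1{\tau r}\Big)^9(1+\tau r)^9\ll r^{36}\Big(\tau+\frac1{\tau r^2}\Big)^9 .
\]
This proves \eqref{eq:mult}.

\emph{Step 2: level sets.} Fix $D\ge1$, and let $0<\delta\le1$. By \eqref{eq:mult}, two points at which $\varphi\ge\delta$ are either $O(\delta^{-4/9}r^{-2})$ apart or $\gg\delta^{4/9}$ apart. Cut $[-D,D]$ into $O(\delta^{-4/9})$ intervals that are too short for the second alternative. We find that $\{|t|\le D:\varphi(t)\ge\delta\}$ has measure $O(\delta^{-8/9}r^{-2})$. Integrating over the levels,
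\begin{equation}\label{eq:level}
\int_{|t|\le D,\ \varphi(t)\le\delta}\varphi(t)\,dt\ll\delta^{1/9}r^{-2}.
\end{equation}

\emph{Step 3: minor arcs.} Fix a large $A$. Taking $t=\tau$ in \eqref{eq:mult} shows that $\varphi\ll A^{-9/2}$ on the range $A/r^2\le|t|\le1/A$. We claim that $\varphi\to0$ uniformly on $1/A\le|t|\le D$ as $j\to\infty$.

It suffices to treat a sequence $t_j\to t\ne0$, with arbitrary $\xi_j$. Since $\Lambda$ is irrational, there is $b\in\Lambda$ with $t|b|^2$ irrational. Choose $b_j\in\Lambda_j$ tending to $b$, and fix an integer $H\ge1$. In the sum defining $\varphi(t_j)$, replace the oscillating factor at $x$ by its average over $x+b_j,\dots,x+Hb_j$. This changes the sum by $O_H(r^8)$. The Cauchy--Schwarz inequality now gives
\[
\varphi(t_j)^2\ll\frac1H+\max_{0<k<H}r^{-9}\Big|\sum_{x\in X}e^{-\pi|x|^2/r^2}\e(2kt_j\,b_j\cdot x)\Big|+o(1).
\]
The vector $2ktb$ is not in $\Lambda^*$, because its inner product with $b$ is irrational. So $2kt_jb_j$ stays away from $\Lambda_j^*$, and the middle term tends to $0$ by \eqref{eq:poisson}. As $H$ is arbitrary, the claim follows.

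Applying \eqref{eq:level} with $\delta\asymp A^{-9/2}$, we conclude that for large $j$
\begin{equation}\label{eq:minor}
\int_{A/r^2\le|t|\le D}\varphi(t)\,dt\ll A^{-1/2}r^{-2},
\end{equation}
with a constant independent of $A$.

\emph{Step 4: counting.} Let $F\ge0$ be a nonzero Schwartz function whose Fourier transform has compact support. For large $N$, the function
\[
\psi(s)=s\big(\tfrac14-s\big)F\big(N(s-\tfrac18)\big)
\]
has $\widehat\psi(0)>0$. It is nonpositive outside $(0,1/4)$, and $\widehat\psi$ is supported in some interval $[-D,D]$. Let $w\ge0$ be a smooth function supported in $B(\nu,1/200)$, with $w(\nu)>0$. By Fourier inversion,
\[
Q:=\sum_{x\in X}w(x/r)\,\psi(|x|^2-r^2)=\int_{-D}^D\widehat\psi(t)\,\Theta(t)\,dt,
\]
where $\Theta(t)=\sum_{x\in X}w(x/r)\,\e(t(|x|^2-r^2))$. Writing $w(y)e^{\pi|y|^2}$ as a Fourier integral shows that $|\Theta(t)|\ll r^9\varphi(t)$.

For $|\sigma|\le A$, Riemann sums give uniformly
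\[
r^{-9}\Theta(\sigma/r^2)\to\frac{J(\sigma)}{\covol\Lambda},\qquad J(\sigma)=\int_{\R^9}w(y)\,\e\big(\sigma(|y|^2-1)\big)\,dy .
\]
The image of the measure $w(y)\,dy$ under $y\mapsto|y|^2-1$ has a smooth, compactly supported density that is positive at $0$. Hence $J$ is integrable and $\int_\R J>0$. Together with \eqref{eq:minor}, this yields
\[
r^{-7}Q=\frac{\widehat\psi(0)}{\covol\Lambda}\int_{-A}^AJ(\sigma)\,d\sigma+O(A^{-1/2})+o(1).
\]
Taking first $A$ and then $j$ large, we obtain $Q>0$. So some $x\in X$ has $0<|x|^2-r^2<1/4$ and $|x-r\nu|<r/200$. Since $\nu_j\to\nu$, the point $x+p_j\in\Lambda_j$ contradicts the choice of the counterexamples.
\end{proof}

\end{document}
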